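\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}

\title{The flows counted by the surface Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodall, Krajewski, Regts and Vena proved that the surface Tutte polynomial of an orientable map counts its local flows with values in $G\setminus\{1\}$, for any finite group $G$. We find all inverse-closed sets $S\subseteq G$ for which this polynomial determines the number of local flows with values in $S$, and give a formula in each case. Nothing is assumed about how the number depends on the polynomial. We also show that the number of homomorphisms to a connected, nonnegatively weighted graph is determined by the ordinary Tutte polynomial if and only if the weight matrix is a tensor product of Potts matrices.
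\end{abstract}

\tableofcontents

\section{Introduction}

The surface Tutte polynomial $\T(M)$ of a map $M$ (a graph cellularly embedded in an orientable surface) was introduced by Goodall, Krajewski, Regts and Vena~\cite{GKRV}. Their main theorem states that, for every finite group $G$, the number of local flows of $M$ with values in $G\setminus\{1\}$ is, up to sign, an evaluation of $\T(M)$. In this paper we determine exactly which sets of values can take the place of $G\setminus\{1\}$.

\subsection{Flows with restricted values}

Let $S$ be a subset of a finite group with $S=S^{-1}$, and let $q_S(M)$ be the number of local flows of $M$ with all values in $S$. The condition on $S$ makes this number independent of the directions of the edges. We say that $\T$ \emph{determines} $q_S$ if $q_S(M)=q_S(M')$ for all connected maps $M,M'$ with $\T(M)=\T(M')$.

We regard the factors of a direct product $Q=G_1\times\dots\times G_r$ as subgroups of $Q$, and write $g_i\in G_i$ for the coordinates of $g\in Q$.

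\begin{definition}
A surjective homomorphism $\pi:K\to G_1\times\dots\times G_r$ is \emph{separable} if, for each $x\in K$ and each $i$, the coordinate $\pi(x)_i$ is the image of an element that commutes with $x$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be a nonempty inverse-closed subset of a finite group $G$. Then $\T$ determines $q_S$ if and only if there are a subgroup $K\le G$ and a separable homomorphism $\pi:K\to G_1\times\dots\times G_r$, with $r\ge0$, such that
\begin{equation}\label{eq:S}
S=\{x\in K:\ \pi(x)_i\ne1\text{ for }i=1,\dots,r\}.
\end{equation}
The same holds for local tensions.
\end{theorem}

For these sets, Theorem~\ref{thm:formula} expresses $q_S$ as a sum of products of evaluations of $\T$. The theorem of~\cite{GKRV} is the case in which $r=1$ and $\pi$ is the identity.

\subsection{Homomorphisms of graphs}

The plane case is a question about the ordinary Tutte polynomial, which we answer in greater generality. Graphs may have loops and multiple edges. For a symmetric matrix $H$ indexed by a finite set $\Omega$, let
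\[
\hom(F,H)=\sum_{\sigma:V(F)\to\Omega}\ \prod_{uv\in E(F)}H(\sigma(u),\sigma(v)).
\]
We call $H$ connected, or bipartite, if the graph of its nonzero entries is so. A \emph{Potts matrix} is a matrix $aI+bJ$, where $J$ is the all-one matrix.

\begin{theorem}\label{thm:hom}
Let $H\ne0$ be a connected symmetric matrix with nonnegative real entries. The following are equivalent.
\begin{enumerate}
\item[(i)] The Tutte polynomial determines $\hom(\cdot,H)$ on connected graphs.
\item[(ii)] The Tutte polynomial determines $\hom(\cdot,H)$ on connected planar graphs.
\item[(iii)] After relabelling $\Omega$, the matrix $H$ is a tensor product of Potts matrices.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}

The formula for nowhere-identity flows was found independently by Litjens and Sevenster~\cite{LS}. Goodall, Litjens, Regts and Vena~\cite{GLRV} extended it to non-orientable maps, and Moffatt and Thompson~\cite{MT} gave a deletion--contraction theory for it. These results concern the sets $G$ and $G\setminus\{1\}$.

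Converse results are known for graphs. Goodall~\cite{G08} and Garijo, Goodall and Ne\v set\v ril~\cite{GGN} identified the $H$ for which $\hom(\cdot,H)$ is a \emph{specialization} of the Tutte polynomial. Goodall, Regts and Vena~\cite{GRV} identified those for which it is determined by the cycle matroid. Our hypothesis lies between these two and supplies no recurrence, so we have to construct enough pairs of maps with the same polynomial. Our pairs are variants of Tutte's rotors~\cite{T74}.

Several tools come from elsewhere. Lemma~\ref{lem:lifts} is a combinatorial form of Turaev's formula~\cite{Tur} for the number of lifts of a homomorphism from a surface group. The use of real matrix powers, entrywise powers and distance kernels to reach a product of cliques comes from the complexity theory of planar homomorphism counting; see Cai and Maran~\cite{CM}, Liu and Meng~\cite{LM}, and Cai and Tang~\cite{CT}. There the absence of $\#$P-hardness forces a tensor product of Ising matrices. The last part of the proof of Lemma~\ref{lem:hamming} follows familiar lines of metric graph theory~\cite{Mu}.

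\subsection{Organization of the paper}

Section~\ref{sec:maps} contains the definitions and our basic construction of maps with equal polynomials. Section~\ref{sec:spec} states the formula for $q_S$, and Section~\ref{sec:enum} proves it. Theorem~\ref{thm:hom} is proved in Section~\ref{sec:plane}, and the necessity in Theorem~\ref{thm:main} in Section~\ref{sec:genus}. Section~\ref{sec:concl} lists two open problems.

\section{The surface Tutte polynomial}\label{sec:maps}

\subsection{Maps and local flows}

We write $v(M),e(M),f(M),k(M),g(M)$ and $\chi(M)$ for the numbers of vertices, edges, faces and components of $M$, its genus and its Euler characteristic. Direct the edges arbitrarily. Going anticlockwise round a vertex, write $e$ for an outgoing end of an edge $e$ and $e^{-1}$ for an incoming end. This gives a cyclic \emph{vertex word}. Conversely, any family of cyclic words in which each letter occurs once with each sign describes a map. Dually, a map can be given by its facial walks.

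A \emph{local $G$-flow} is a function $E\to G$ under which every vertex word evaluates to $1$. Its \emph{support} is the set of edges with value other than $1$; a support has no vertex of degree one. A \emph{local tension} of $M$ is a local flow of the dual $M^*$.

For $A\subseteq E$ let $A^c=E\setminus A$ and $M/A=(M^*\backslash A)^*$. Give each edge $e$ a pair of variables $(a_e,b_e)$ and set
\[
Z(M)=\sum_{A\subseteq E}\ \prod_{e\notin A}a_e\prod_{e\in A}b_e\prod_{M'}x_{g(M')}\prod_{M''}y_{g(M'')},
\]
where $M'$ ranges over the components of $M/A$ and $M''$ over those of $M\backslash A^c$. The surface Tutte polynomial of~\cite{GKRV}, in variables $\mathbf x=(x,x_0,x_1,\dots)$ and $\mathbf y=(y,y_0,y_1,\dots)$, can be written as
\begin{equation}\label{eq:TZ}
\T(M;\mathbf x,\mathbf y)=x^{e(M)-f(M)}y^{-v(M)}\,Z(M)\Big|_{a_e=1,\ b_e=y/x,\ x_\gamma\mapsto xx_\gamma,\ y_\gamma\mapsto yy_\gamma}.
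\end{equation}
It determines $f(M)$ and $v(M)$, which are its total degrees in the $x_\gamma$ and in the $y_\gamma$. It also determines $e(M)$, since its coefficients sum to $2^{e(M)}$.

We use two facts from~\cite[Section 3]{GKRV}. First, $\T(M^*;\mathbf x,\mathbf y)=\T(M;\mathbf y,\mathbf x)$, so it suffices to treat flows. Second, a connected plane map whose underlying graph $F$ has Tutte polynomial $T(F)$ satisfies
\begin{equation}\label{eq:plane}
\T(M;\mathbf x,\mathbf y)=x_0y_0\,T(F;y_0x+1,x_0y+1).
\end{equation}

\subsection{Maps with the same polynomial}

A \emph{network} is a two-terminal series--parallel graph. We substitute a network for an edge of a map by drawing it in a narrow strip along that edge. Replacing $e$ by two edges with variables $(a,b)$ and $(a',b')$ has the effect on $Z$ of setting $(a_e,b_e)$ equal to
\[
(aa',\ ab'+ba'+x_0bb')\quad\text{(parallel)},\qquad (ab'+ba'+y_0aa',\ bb')\quad\text{(series)}.
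\]
Hence substituting a network replaces $(a_e,b_e)$ by a pair that depends only on the network.

\begin{lemma}\label{lem:reflect}
Let $n\in\{3,4\}$, and let $M$ have an automorphism $\rho$ and distinct \emph{test edges} $e_j$ $(j\in\Z_n)$ with $\rho(e_j)=e_{j+1}$. Suppose that $(a_e,b_e)$ is constant on each of the other orbits of edges. Then $Z(M)$ is unchanged when the pairs on the test edges are permuted by a reflection $j\mapsto c-j$.

Consequently, if networks are substituted for the edges, the same one throughout each orbit of non-test edges, then reflecting the networks on the test edges does not change $\T$.
\end{lemma}

\begin{proof}
For $U\subseteq\Z_n$, the coefficient of $\prod_{j\notin U}a_{e_j}\prod_{j\in U}b_{e_j}$ is unchanged when $U$ is rotated. Every reflection of a subset of $\Z_3$ or $\Z_4$ is a rotation of that subset. The second statement follows from~\eqref{eq:TZ}.
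\end{proof}

\section{Specializations}\label{sec:spec}

Let $\pi:K\to Q=G_1\times\dots\times G_r$ be a surjection of finite groups with kernel $N$. By conjugation, $Q$ acts on the set $\Irr(N)$ of irreducible characters of $N$. For $\theta\in\Irr(N)$ let $Q_\theta$ be its stabilizer, let $L_i=L_i(\theta)=Q_\theta\cap G_i$, and put
\[
\zeta_{\theta,i}(\gamma)=\sum_\psi\Big(\frac{\psi(1)}{\theta(1)}\Big)^{2-2\gamma}.
\]
Here $\psi$ ranges over the irreducible characters of $\pi^{-1}(L_i)$ whose restriction to $N$ contains $\theta$.

\begin{theorem}\label{thm:formula}
Let $\pi$ be separable, let $S$ be given by~\eqref{eq:S}, and let $M$ be a connected map. Then
\[
q_S(M)=\big((-1)^r|N|\big)^{e(M)-v(M)}\sum_\theta\theta(1)^{\chi(M)}\prod_{i=1}^r\T(M;\mathbf x^{\theta,i},\mathbf y^{\theta,i}),
\]
where $\theta$ ranges over representatives of the $Q$-orbits on $\Irr(N)$, and the point $(\mathbf x^{\theta,i},\mathbf y^{\theta,i})$ is
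\[
x=1,\qquad y=-|L_i|,\qquad x_\gamma=[G_i:L_i],\qquad y_\gamma=-\zeta_{\theta,i}(\gamma)/|L_i|.
\]
\end{theorem}

This gives the sufficiency in Theorem~\ref{thm:main}.

\begin{example}
Every surjection with $r=1$ is separable. So the flows that avoid any given normal subgroup are counted by a sum of evaluations of $\T$. In general these evaluations involve both the $x_\gamma$ and the $y_\gamma$ nontrivially.
\end{example}

\begin{example}
If $K$ is abelian then every surjection is separable, and $q_S$ is a product of values of the flow polynomial, times $|N|^{e(M)-v(M)+1}$. Theorem~\ref{thm:main} therefore also identifies the inverse-closed subsets of abelian groups whose flows are counted by the Tutte polynomial of a graph. For instance, $\{\pm1\}\subseteq\Z_n$ is such a set only for $n\in\{1,2,3,4,6\}$.
\end{example}

\begin{example}
Let $G$ be nonabelian of order $27$, let $\pi:G\to\Z_3\times\Z_3$ be the quotient by its centre, and define $S$ by~\eqref{eq:S}. On connected plane maps, $q_S$ is $3^{f(M)-1}$ times the square of the number of nowhere-zero $\Z_3$-flows. However, the centralizer of a noncentral element has cyclic image, so $\pi$ is not separable. As $|S|=12$, every description~\eqref{eq:S} of $S$ is of this kind. Hence $\T$ determines $q_S$ in the plane but not in general.
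\end{example}

\section{Enumerating flows}\label{sec:enum}

\subsection{Lifting a flow}

We keep the notation of Section~\ref{sec:spec}, without assuming separability. Grade $\C[K]$ by $Q$, and let $\tau:\C[K]\to\C$ extract the coefficient of the identity. Let $e_\theta$ be the central idempotent of $\C[N]$ belonging to $\theta$, so that $\C[N]e_\theta\cong\mathrm{Mat}_{\theta(1)}$.

We recall the usual Clifford decomposition. If $g=\pi(x)\in Q_\theta$, then conjugation by $x$ is an inner automorphism of $\C[N]e_\theta$. So $xe_\theta$ is a unitary element of $\C[N]e_\theta$ times a unitary element $u_g$ of degree $g$ that commutes with $N$. The element $u_g$ is unique up to a scalar, and we take $u_1=e_\theta$. The $u_g$ form a basis of an algebra $\mathcal A_\theta$, in which $u_gu_h$ is $u_{gh}$ times a scalar of modulus one. We have $e_\theta\C[K]e_\theta=\C[N]e_\theta\otimes\mathcal A_\theta$.

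For commuting $g,h\in Q_\theta$ define $\beta_\theta(g,h)$ by $u_gu_h=\beta_\theta(g,h)u_hu_g$. For commuting $g,h\in Q$ that are not both in $Q_\theta$, put $\beta_\theta(g,h)=0$.

Let $O$ be the orbit of $\theta$, and let $e_O=\sum_{\eta\in O}e_\eta$, a central idempotent of $\C[K]$. For $\eta\in O$ choose $t_\eta\in K$ carrying $\theta$ to $\eta$, with $t_\theta=1$. The assignment $E_{\eta\eta'}\otimes w\mapsto t_\eta wt_{\eta'}^{-1}$ gives
\begin{equation}\label{eq:block}
\C[K]e_O\cong\mathrm{Mat}_O\otimes\mathrm{Mat}_{\theta(1)}\otimes\mathcal A_\theta,\qquad \tau=\frac{\theta(1)}{|N|}\,\tr\otimes\tr\otimes\tau_\theta,
\end{equation}
where $\tau_\theta$ extracts the coefficient of $u_1$. We write $n_O=\theta(1)$.

Let $\phi$ be a local $Q$-flow. A \emph{lift} of $\phi$ is a local $K$-flow that projects to $\phi$. An \emph{$O$-labelling} for $\phi$ assigns elements of $O$ to the faces so that $\phi(e)$ carries the label on the left of $e$ to the label on its right. To \emph{switch} $\phi$ by $g$ at a face is to multiply $\phi(e)$ on the left by $g$ when the face is on the right of $e$, and on the right by $g^{-1}$ when it is on the left. The result is again a local flow.

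\begin{lemma}\label{lem:lifts}
A local $Q$-flow $\phi$ of a connected map $M$ has exactly
\[
|N|^{e(M)-v(M)}\sum_On_O^{\chi(M)}\varepsilon_O(\phi)
\]
lifts. Here $\varepsilon_O(\phi)$ is a sum of numbers $\varepsilon(\phi,\ell)$ of modulus one, one for each $O$-labelling $\ell$, and the following hold.
\begin{enumerate}
\item[(i)] Switching changes neither $\varepsilon_O(\phi)$ nor the number of $O$-labellings.
\item[(ii)] If the support of $\phi$ is a plane submap, then every $\varepsilon(\phi,\ell)$ equals $1$.
\item[(iii)] If $\ell$ is constant with value $\theta$, then $\varepsilon(\phi,\ell)$ is the product of the scalars obtained by substituting $u_{\phi(e)}\in\mathcal A_\theta$ for $e$ in the vertex words.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the tensor $\sum_{\pi(x)=\phi(e)}x\otimes x^{-1}$ on the two ends of each edge $e$, multiply round each vertex, and apply $\tau$ at each vertex. This counts the lifts. Insert $1=\sum_\eta e_\eta$ in every corner. A term vanishes unless the inserted characters form a labelling $\ell$, and by connectivity the labels lie in one orbit $O$. Define $\varepsilon(\phi,\ell)$ to be this term divided by $|N|^{e(M)-v(M)}n_O^{\chi(M)}$.

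The tensor on $e$ may be computed from any pair of bases of the degrees $\phi(e)^{\pm1}$ that are dual with respect to $\tau$. In~\eqref{eq:block} we use $E_{\eta\eta'}\otimes E_{ab}\otimes u_h$, whose dual is $(|N|/n_O)\,E_{\eta'\eta}\otimes E_{ba}\otimes u_h^{-1}$. The labels $\eta,\eta'$ on the two sides of $e$ determine $h=h_e\in Q_\theta$ through
\begin{equation}\label{eq:h}
\phi(e)=\pi(t_\eta)\,h_e\,\pi(t_{\eta'})^{-1}.
\end{equation}
The indices $a,b$ must be constant round faces, which gives a factor $n_O^{f(M)}$. The normalizations give $(|N|/n_O)^{e(M)-v(M)}$. Thus
\begin{equation}\label{eq:phase}
\varepsilon(\phi,\ell)=\prod_{v}\tau_\theta\big(\text{the word at $v$, with $u_{h_e}$ in place of $e$}\big).
\end{equation}
Each of these words is unitary of degree $1$, so $|\varepsilon(\phi,\ell)|=1$. Since $\theta$ was any element of $O$, we also have (iii).

For (i), switching a function $E\to K$ only conjugates its vertex words. This does not affect their values under $\tau(e_O\,\cdot\,)$. The labellings correspond by applying $g$ to the label of the face. For (ii), edges outside the support have $h_e=1$ and may be deleted. Contracting a non-loop does not change~\eqref{eq:phase}, and the word of a plane bouquet cancels freely.
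\end{proof}

Apply the lemma to the one-face map with vertex word $[a_1,b_1][a_2,b_2][a_3,b_3]$, where $[a,b]=aba^{-1}b^{-1}$. If $\bar a_j,\bar b_j\in Q$ commute for each $j$, then the number of choices of preimages $a_j,b_j\in K$ with $\prod_j[a_j,b_j]=1$ is
\begin{equation}\label{eq:comm}
|N|^5\sum_{\theta\in\Irr(N)}\theta(1)^{-4}\prod_{j=1}^3\beta_\theta(\bar a_j,\bar b_j).
\end{equation}

\subsection{Separable homomorphisms}

Call $\theta$ \emph{split} if $Q_\theta=L_1\times\dots\times L_r$ and $\beta_\theta(g,h)=1$ whenever $g\in L_i$, $h\in L_j$ and $i\ne j$. This depends only on the orbit of $\theta$.

\begin{lemma}\label{lem:split}
The homomorphism $\pi$ is separable if and only if every $\theta\in\Irr(N)$ is split.
\end{lemma}

\begin{proof}
For $g\in Q$, consider the space of elements of degree $g$ that commute with $N$. The coordinate $g_i$ acts on it by conjugation. One basis consists of the sums of the $N$-conjugacy classes in $\pi^{-1}(g)$. So $g_i$ acts trivially exactly when every $x\in\pi^{-1}(g)$ commutes with some preimage of $g_i$.

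Another basis consists of the elements $u_g\in\mathcal A_\theta$, one for each $\theta$ fixed by $g$. So $g_i$ acts trivially exactly when $g_i\in Q_\theta$ and $\beta_\theta(g_i,g)=1$ for every such $\theta$. Requiring this for all $g$ and $i$ is equivalent to every $\theta$ being split.
\end{proof}

For functions $w_e:Q\to\C$, let $\Phi(M;w)$ be the sum of $\prod_ew_e(\pi(\phi(e)))$ over the local $K$-flows $\phi$ of a connected map $M$. Lemma~\ref{lem:lifts} decomposes it as $\sum_O\Phi_O(M;w)$. We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{proposition}\label{prop:split}
Let $O$ be the orbit of a split character $\theta$, and let $w_e(g)=\prod_i(a_{e,i}[g_i=1]+b_{e,i})$. Then
\[
\Phi_O(M;w)=|N|^{e(M)-v(M)}\theta(1)^{\chi(M)}\prod_{i=1}^r|L_i|^{-v(M)}Z_i,
\]
where $Z_i$ is $Z(M)$ evaluated at $(a_e,b_e)=(a_{e,i},|L_i|b_{e,i})$, $x_\gamma=[G_i:L_i]$ and $y_\gamma=\zeta_{\theta,i}(\gamma)$.
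\end{proposition}

\begin{proof}
By~\eqref{eq:h}, we may sum~\eqref{eq:phase} over all functions $\ell$ from the faces to $O$ and all functions $h:E\to Q_\theta$, since pairs that do not give a flow contribute zero. We have $O=\prod_iG_i/L_i$. Choose the $\pi(t_\eta)$ coordinatewise, and take $u_h=\prod_iu_{h_i}$. Then $\mathcal A_\theta=\bigotimes_i\mathcal A_i$, where $\mathcal A_i$ is spanned by the $u_h$ with $h\in L_i$, and the sum factorizes over $i$.

In factor $i$, expand the product of the weights, and let $A$ be the set of edges at which $b_{e,i}$ is chosen. On each edge of $A^c$, the $i$th coordinates of the two labels must agree, and that of $h_e$ must be $1$. The labels therefore contribute $[G_i:L_i]^{k(M/A)}$.

There remains the sum of~\eqref{eq:phase} over $h:A\to L_i$. Write $\mathcal A_i=\bigoplus_\psi\mathrm{Mat}_{m_\psi}$, where $m_\psi=\psi(1)/\theta(1)$. On this algebra $\tau_\theta=\sum_\psi(m_\psi/|L_i|)\tr_\psi$. Changing to matrix units as in Lemma~\ref{lem:lifts}, we find that a component $M''$ of $M\backslash A^c$ contributes $|L_i|^{e(M'')-v(M'')}\sum_\psi m_\psi^{\chi(M'')}$. This gives the formula.
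\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:split}, Proposition~\ref{prop:split} applies to every orbit. Take $a_{e,i}=-1$ and $b_{e,i}=1$. By~\eqref{eq:TZ}, we have $|L_i|^{-v(M)}Z_i=(-1)^{e(M)-v(M)}\T(M;\mathbf x^{\theta,i},\mathbf y^{\theta,i})$.
\end{proof}

\section{Planar graphs}\label{sec:plane}

In this section we prove Theorem~\ref{thm:hom}. For a Potts matrix of order $q$,
\[
\hom(F,aI+bJ)=\sum_{A\subseteq E}a^{|A|}b^{|A^c|}q^{k(F\backslash A^c)}.
\]
Thus two connected graphs have the same Tutte polynomial if and only if these numbers agree for all Potts matrices. Since $\hom$ is multiplicative over tensor products, (iii) implies (i), and (i) clearly implies (ii). For the rest of the section we assume (ii).

\subsection{The matrices of networks}

Let $\mathcal N$ be the set of matrices obtained from $H$ by matrix products and entrywise products~$\circ$. These count homomorphisms from networks with prescribed images of the terminals. Let $\PP$ be the Zariski closure of the set of their complex multiples. It is closed under both products, scalar multiples and limits.

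If $A\in\PP$ is nonnegative, then its entrywise power $A^{\circ t}$, in which zero entries stay zero, lies in $\PP$ for every $t\in\C$. Indeed, a polynomial vanishing on $\PP$ takes at $A^{\circ t}$ a value $\sum_jc_j\mu_j^t$ with distinct $\mu_j>0$. This is zero at all positive integers $t$, so every $c_j$ is zero. In the same way, $A^t\in\PP$ when $A\in\PP$ is positive definite.

\begin{lemma}\label{lem:regular}
Every matrix in the linear span of $\PP$ is symmetric and has constant diagonal and constant row sums.
\end{lemma}

\begin{proof}
It suffices to treat $A\in\mathcal N$. Two copies of a network can be joined in parallel in two ways, and both give the same cycle matroid. So $\sum A(x,y)^2=\sum A(x,y)A(y,x)$, and $A$ is symmetric.

Let $u$ be the diagonal of $A$ or its vector of row sums. It counts homomorphisms from a rooted planar graph, according to the image of the root. Add a pendant edge at the root. Rooting the result at one or other end of this edge gives the vectors $u'=Hu$ and $u''=(H\mathbf1)\circ u$. All one-point joins of two copies of a graph have the same Tutte polynomial, so $\langle u',u'\rangle=\langle u',u''\rangle=\langle u'',u''\rangle$. Hence $u'=u''$. Thus $u$ is harmonic on the connected graph $H$, and so is constant.
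\end{proof}

The Gram matrix $H^2$ of the rows of $H$ has a constant diagonal entry $c$. So $\lim_{t\to\infty}(H^2/c)^{\circ t}\in\PP$ is the matrix of the relation of having equal rows. By Lemma~\ref{lem:regular} its classes have equal size. Hence $H=H'\otimes J$, where $H'$ has distinct rows and again satisfies (ii). \emph{We now assume that $H$ has distinct rows.}

The \emph{sides} of $H$ are its two colour classes if it is bipartite; otherwise $\Omega$ is the only side. Let $\LL_0$ be the set of real functions $b$, defined on pairs in the same side, such that the matrix $e^{\circ tb}$ with entries $e^{tb(x,y)}$, and zeros elsewhere, lies in $\PP$ for all $t\in\C$. This is a real vector space. It contains the entrywise logarithm of any member of $\PP$ that is positive on these pairs and zero elsewhere. If $H$ is bipartite, define $\LL_1$ likewise for pairs in opposite sides.

\begin{lemma}\label{lem:graph}
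There is a simple graph $\Gamma$ on $\Omega$, whose components are the sides, with adjacency matrix $X$ and distance function $d$, such that $d\in\LL_0$ and $e^{sX}\in\PP$ for all $s\in\C$.
\end{lemma}

\begin{proof}
For large $m$, the matrix $H^{2m}$ is positive exactly on pairs in the same side. It is the Gram matrix of distinct vectors of equal length, so its normalized entrywise powers tend to $I$. One of them is therefore positive definite; write it as $e^\Lambda$. Let $\Gamma$ be the graph of the nonzero off-diagonal entries of $\Lambda$. Its components are the sides.

If $\PP$ contains matrices $I+\epsilon U+o(\epsilon)$ as $\epsilon\downarrow0$, then by taking powers and limits it contains $e^{sU}$ for $s>0$, and hence for all $s\in\C$. Dividing $e^{\epsilon\Lambda}\circ e^{\epsilon\Lambda}$ by its diagonal entry gives $I+\epsilon^2U+O(\epsilon^3)$, where $U$ is positive on the edges of $\Gamma$ and zero elsewhere. So $e^{\epsilon U}\in\PP$. Its entries within a side are $\epsilon^{d(x,y)}(c_{xy}+O(\epsilon))$ with $c_{xy}>0$. For $0<\lambda<1$, raise them to the power $\log\lambda/\log\epsilon$ and let $\epsilon\downarrow0$. This shows that $(\lambda^{d(x,y)})\in\PP$, so $d\in\LL_0$. This last matrix is $I+\lambda X+O(\lambda^2)$, so $e^{sX}\in\PP$.
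\end{proof}

As $X$ lies in the span of $\PP$, the graph $\Gamma$ is regular and is preserved by every automorphism of $H$.

\subsection{Exchanging increments}

\begin{lemma}\label{lem:exchange}
Let $b$ belong to $\LL_0$ or $\LL_1$, and let $o,o'$ be vertices in the same side, possibly equal. Put $D(x)=b(o,x)+b(o',x)$ on the side where this is defined.
\begin{enumerate}
\item[(i)] $D$ takes at most two values on any clique of $\Gamma$.
\item[(ii)] For $s,t>0$ and any $x,y$, there are as many two-step walks from $x$ to $y$ in $\Gamma$ along which $D$ has increments $(s,t)$ as there are with increments $(t,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let matrices act on functions of $(o,o',x)\in\Omega^3$ through the last coordinate, and let $\Delta(A)$ be multiplication by $A(o,x)A(o',x)$. For $A_j,B_j,C_j\in\mathcal N$ and $Y=B_0\Delta(C_1)B_1\cdots\Delta(C_n)B_n$, we claim that
\begin{equation}\label{eq:trace}
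\tr\big(Y\Delta(A_1)Y\Delta(A_2)Y\Delta(A_3)\big)=\tr\big(Y\Delta(A_1)Y\Delta(A_3)Y\Delta(A_2)\big).
\end{equation}
Each side is $\hom(F,H)$ for a connected planar graph $F$: take a cycle, join its vertices to one vertex inside and one outside, and substitute networks. If $H$ is replaced by a Potts matrix, then each $A_j$ is a Potts matrix. For fixed $o,o'$, each $\Delta(A_j)$ is then a combination of the identity and the projection onto $\{o,o'\}$. A cyclically invariant trilinear form on a two-dimensional space is symmetric, so~\eqref{eq:trace} holds for all Potts matrices. The two graphs therefore have the same Tutte polynomial, which proves the claim. The identity extends from $\mathcal N$ to $\PP$.

Now work on the triples $(o,o',x)$ at which $b(o,x)+b(o',x)$ is defined, and let $D$ denote multiplication by this function. In~\eqref{eq:trace} we may take $\Delta(A_j)=e^{t_jD}$. By linearity we may replace these by spectral projections $E_a$ of $D$. We may take for $Y$ any element of the closed group generated by the $e^{sX}$ and $e^{tD}$ with $s,t\in\C$. In particular we may take $Y=e^{\epsilon U}$, with $U$ in the complex Lie algebra $\mathfrak g$ generated by $X$ and $D$. For distinct $a,a',a''$, the coefficient of $\epsilon^3$ gives
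\begin{equation}\label{eq:lie}
\tr(E_aUE_{a'}UE_{a''}U)=\tr(E_aUE_{a''}UE_{a'}U).
\end{equation}

Write $X=\sum_sX_s$, where $X_s=\sum_aE_{a+s}XE_a$. These are the eigencomponents of $X$ under $[D,\cdot\,]$, so they lie in $\mathfrak g$. Let $s,t>0$, and let $V\in\mathfrak g$ satisfy $[D,V]=(s+t)V$. Take $U=V+\sum_{p<0}X_p$, $a'=a+s$ and $a''=a+s+t$. The right side of~\eqref{eq:lie} vanishes because $E_{a'}UE_a=0$. Summing over $a$ gives $\tr(X_{-s}X_{-t}V)=0$.

For $V=X_{s+t}$, this trace counts triangles on which $D$ takes values $a,a+s,a+s+t$. This proves (i). For $V=[X_s,X_t]$, we also have $\tr(X_{-t}X_{-s}V)=0$. Hence $\tr(V^{\mathsf T}V)=0$, so $V=0$, which is (ii).
\end{proof}

\subsection{The product structure}

\begin{lemma}\label{lem:hamming}
Each component of $\Gamma$ is a Cartesian product of complete graphs.
\end{lemma}

\begin{proof}
\emph{Geodesics.} Let $\nu(x,y)$ be the number of geodesics from $x$ to $y$. Since $\epsilon^{-d(x,y)}e^{\epsilon X}(x,y)$ tends to $\nu(x,y)/d(x,y)!$, the function $b=\log(\nu/d!)$ lies in $\LL_0$. For large $R$, the function $b(o,\cdot)+Rd(o,\cdot)$ increases along every geodesic from $o$. By Lemma~\ref{lem:exchange}(ii) with $o'=o$, any increment of $b(o,\cdot)$ along such a geodesic can be moved to the first step by changing the geodesic. But $b$ vanishes at distances $0$ and $1$. So $b=0$ and $\nu=d!$. It follows that $x$ has exactly $d(o,x)$ neighbours closer to $o$. In particular, vertices at distance two have exactly two common neighbours.

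\emph{Cliques.} Let $oo'$ be an edge and $D=d(o,\cdot)+d(o',\cdot)$. Suppose $u$ is adjacent to $o$ and $o'$, and $v\ne o'$ is adjacent to $o$ and $u$ but not to $o'$. Then $D$ takes the values $1,2,3$ on the triangle $ouv$, contrary to Lemma~\ref{lem:exchange}(i). So $\Gamma$ has no induced $K_4$ minus an edge, and each edge lies in a unique maximal clique.

Each vertex $v$ has a unique nearest vertex in each maximal clique $C$ of its component. Indeed, suppose that $o,o'\in C$ are distinct nearest vertices, at distance $n$. Along a geodesic from $o$ to $v$, the function $D$ rises from $1$ to $2n$ in $n$ steps of size at most $2$. So one increment is $1$ and the others are $2$. By Lemma~\ref{lem:exchange}(ii) we may assume that the first is $1$. The first step then leads to a common neighbour of $o$ and $o'$, which lies in $C$ and is nearer to $v$. This is a contradiction.

\emph{Coordinates.} Fix $o$, and let $C_1,\dots,C_r$ be the maximal cliques containing it. Let $p_i(v)$ be the vertex of $C_i$ nearest to $v$, and let $p=(p_1,\dots,p_r)$. The $p_i(v)$ different from $o$ are the neighbours of $o$ closer to $v$, so there are $d(o,v)$ of them. If $uv$ is an edge and $p_i(u)\ne p_i(v)$, then $d(v,C_i)+1=d(v,p_i(u))\le d(u,C_i)+1$. By symmetry $d(u,C_i)=d(v,C_i)$, and therefore
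\begin{equation}\label{eq:gate}
d(o,v)-d(o,u)=[p_i(v)\ne o]-[p_i(u)\ne o].
\end{equation}
Thus, if $u$ is a \emph{lower} neighbour of $v$, meaning one closer to $o$, then $p(u)$ is obtained from $p(v)$ by resetting one coordinate to $o$.

We show by induction on $n$ that $p$ is injective on the vertices at distance $n$ from $o$. This is clear for $n\le1$. For $n\ge2$, the $n$ lower neighbours of $v$ have distinct images, so they realize all $n$ resettings of $p(v)$. If $p(v')=p(v)$, then $v'$ has the same lower neighbours. Any two of them have a common lower neighbour, and they are non-adjacent by~\eqref{eq:gate}. They have only two common neighbours, so $v'=v$.

Finally, let $uv$ be an edge with $d(o,u)=d(o,v)$. The vertex nearest to $o$ in its maximal clique is a common lower neighbour of $u$ and $v$. By~\eqref{eq:gate}, it is obtained from both by resetting the same coordinate. Hence $p$ is an injective homomorphism into the Cartesian product of the $C_i$. Both graphs are connected and regular of the same degree, so $p$ is an isomorphism.
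\end{proof}

\begin{lemma}\label{lem:additive}
In the coordinates of a side, every $b\in\LL_0$ has the form $b(x,y)=c+\sum_it_i[x_i\ne y_i]$.
\end{lemma}

\begin{proof}
The value $c=b(o,o)$ is independent of $o$. Apply Lemma~\ref{lem:exchange} to $b(o,\cdot)+Rd(o,\cdot)$ with $R$ large. By (i), $b(o,\cdot)$ has a constant value $c+t_i(o)$ on the neighbours of $o$ in direction $i$. By (ii), opposite edges of a square leading away from $o$ carry equal increments. Hence $b(o,y)=c+\sum_it_i(o)[o_i\ne y_i]$.

By the symmetry of $b$, the number $t_i(o)$ does not depend on $o_i$. Consider a square in directions $i$ and $j$, with values $t_i,t_i'$ and $t_j,t_j'$ on its pairs of opposite edges. Symmetry of $b$ on the two diagonals gives $t_i+t_j=t_i'+t_j'$ and $t_i+t_j'=t_i'+t_j$. So $t_i=t_i'$, and $t_i(o)$ is independent of $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $B=He^X\in\PP$. On each side, $e^{-X}$ is a tensor product of Potts matrices. If $H$ is not bipartite, then $B$ is positive. By Lemma~\ref{lem:additive} it is a tensor product of Potts matrices in the same coordinates, and so is $H=Be^{-X}$.

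Suppose that $H$ is bipartite, with sides $\Omega_0$ and $\Omega_1$. Then $B$ is positive exactly on pairs in opposite sides. Let $b\in\LL_1$ be its entrywise logarithm, shifted by a constant so that its row sums are zero. We regard $b$ as an $\Omega_0\times\Omega_1$ matrix with rows $f(x)$. Its rows are distinct, and so are its columns.

The function $(x,x')\mapsto\log\sum_ye^{sb(x,y)+tb(x',y)}$ is the restriction of a member of $\LL_0$, for all real $s,t$. Its second-order term in $s=t$ shows that $bb^{\mathsf T}$ has the form in Lemma~\ref{lem:additive}; here we use that $b\circ b$ has constant row sums. As $b$ and $bb^{\mathsf T}$ have the same column space, each column of $b$ is a sum of functions of single coordinates. The same holds for the rows. Thus
\[
b(x,y)=\sum_{i,j}b_{ij}(x_i,y_j),
\]
where each $b_{ij}$ has zero row and column sums.

\emph{For each $j$, at most one $b_{ij}$ is nonzero.} Otherwise there is a square in $\Omega_0$ whose rows are $f,\ f+u,\ f+u',\ f+u+u'$, where both $u$ and $u'$ depend on $y_j$. Take $t=-s$ above, divide by $s$, and let $s\to\infty$. This shows that $\max(f(x)-f(x'))$ has the form in Lemma~\ref{lem:additive}, with $c=0$. Hence
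\[
\max(\pm u\pm u')=\max(\pm u)+\max(\pm u')
\]
for all four choices of signs. So for each choice there is a value $p_{\pm\pm}$ of $y_j$ that maximizes the $j$th summands of both $\pm u$ and $\pm u'$. With the other coordinates fixed, $p_{++},p_{+-},p_{-+}$ form a triangle of $\Gamma$.

By Lemma~\ref{lem:exchange}(i), each of the nine functions $2f+\delta u+\delta'u'$ with $\delta,\delta'\in\{0,1,2\}$ takes equal values at two vertices of this triangle. The three possible equalities define a horizontal line, a vertical line and an oblique line in the $(\delta,\delta')$-plane. Such lines cover at most eight points of a $3\times3$ grid, a contradiction.

Likewise, for each $i$ at most one $b_{ij}$ is nonzero. Since rows and columns are distinct, we can renumber the coordinates so that $b(x,y)=\sum_ib_i(x_i,y_i)$ with every $b_i\ne0$.

\emph{Each $b_i$ is a Potts matrix, up to the order of its columns.} The form of $bb^{\mathsf T}$ shows that $b_ib_i^{\mathsf T}$ is a positive multiple of $I-J/q$, where $q$ is the number of rows of $b_i$. So $b_i$ has rank $q-1$, and by symmetry it has $q$ columns. The case $q=2$ is now immediate.

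Let $q\ge3$. Then no two rows of $b_i$ are proportional. By Lemma~\ref{lem:exchange}(i), each row, and each sum of two rows, takes at most two values. Write row $a$ as a constant plus $\kappa_a$ times the indicator of a set $U_a$, with $\kappa_a>0$. For $a\ne a'$, at least three of the four cells of the Venn diagram of $U_a,U_{a'}$ are nonempty. The sum of the two rows is two-valued, so $\kappa_a=\kappa_{a'}$, and the two sets either are disjoint or cover all columns, but not both.

The row sums of $e^{\circ sb}$ are constant, so letting $s\to\infty$ shows that the rows of $b_i$ have the same maximum. Hence the $U_a$ have the same size. If this size is less than $q/2$ they are pairwise disjoint, and otherwise their complements are. So the $U_a$, or their complements, are the $q$ singletons, as required.

After identifying $\Omega_1$ with $\Omega_0$ accordingly, the off-diagonal block of $H=Be^{-X}$ is a tensor product of Potts matrices. Then $H$ is the tensor product of this block with the matrix $J-I$ of order two.
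\end{proof}

\section{Maps of higher genus}\label{sec:genus}

We now prove the necessity in Theorem~\ref{thm:main}. Assume that $\T$ determines $q_S$, and let $K$ be the subgroup generated by $S$.

\subsection{Finding the homomorphism}

\begin{lemma}\label{lem:normal}
The set $S$ is closed under conjugation in $K$.
\end{lemma}

\begin{proof}
Consider the two maps in the torus with vertex words
\[
M_1:\ \ aca^{-1}c'^{-1},\ \ a'c'a'^{-1}c^{-1};\qquad M_2:\ \ cc'^{-1},\ \ aa'c'a'^{-1}a^{-1}c^{-1}.
\]
Each is a cycle $cc'$ crossed by two loops, and each has two faces. Let $A$ contain $i$ of the edges $c,c'$ and $j$ of the loops. In either map, $M\backslash A^c$ has two plane components if $i=0$. Otherwise it is connected, and has genus one exactly when $i=2$ and $j\ge1$. Dually, $M/A$ has two plane components if $j=2$. Otherwise it is connected, and has genus one exactly when $j=0$ and $i\le1$. Hence $\T(M_1)=\T(M_2)$.

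On $\mathbb R^K$, let $E$ be the projection onto $S$, and let $C$ be the sum of the conjugations by elements of $S$. Both are symmetric. Then
\[
0=q_S(M_2)-q_S(M_1)=\tr(C^2E)-\tr(CECE)=\|(I-E)CE\|^2.
\]
So conjugation by elements of $S$ preserves $S$.
\end{proof}

It follows that $N=\{x\in K:xS=S\}$ is normal in $K$. Let $\pi:K\to Q=K/N$ be the quotient map, and let $H$ be the adjacency matrix of the Cayley graph of $Q$ with respect to $\pi(S)$. It is connected and has distinct rows.

\begin{lemma}\label{lem:product}
There is a decomposition $Q=G_1\times\dots\times G_r$ into nontrivial factors for which~\eqref{eq:S} holds. At most one factor has order two.
\end{lemma}

\begin{proof}
For a connected plane graph $F$, the local flows of $F^*$ are the differences of $K$-colourings of $F$. So $|K|\,q_S(F^*)=|N|^{v(F)}\hom(F,H)$. By~\eqref{eq:plane} and duality, Section~\ref{sec:plane} applies, and $H$ is a tensor product of Potts matrices of order at least two. In each factor the off-diagonal entry is nonzero, by connectivity, and differs from the diagonal entry, since rows are distinct. As $H$ is a $0$--$1$ matrix, each factor may be taken to be $J-I$. By connectivity at most one factor has order two, and there is one exactly when $H$ is bipartite.

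Let $\Gamma'$ join the elements of $Q$ that differ in one coordinate. If $H$ is not bipartite then $\Gamma'=\Gamma$. Otherwise $\Gamma'$ is obtained from $\Gamma$ by joining each $x$ to the unique vertex of the other side that is furthest in $\Gamma$ from the $H$-neighbourhood of $x$. In both cases $\Gamma'$ is preserved by the automorphisms of $H$, and so by left and right translations. Let $G_1,\dots,G_r$ be its maximal cliques containing~$1$.

Let $1\ne a\in G_i$ and $1\ne b\in G_j$, with $i\ne j$. Both $ab$ and $ba$ are common neighbours of $a$ and $b$. Unless $b=a^{-1}$, both are therefore the fourth vertex of the square through $a,1,b$, at distance two from $1$. In every case $ab=ba$.

Suppose that $a^{-1}\in G_j$ with $j\ne i$. Then $a^{-1}G_i=G_j$, so $|G_i|=|G_j|\ge3$. For $a'\in G_i\setminus\{1,a\}$, the element $a^{-1}a'$ is at distance two from $1$, although $a$ and $a'$ are adjacent. This contradiction shows that $a^{-1}\in G_i$, and hence $a^{-1}G_i=G_i$. So the $G_i$ are commuting subgroups. They generate $Q$, and $|Q|=\prod_i|G_i|$, so $Q$ is their direct product. Finally, $\pi(S)$ is the set of vertices at distance $r$ from $1$ in $\Gamma'$, which gives~\eqref{eq:S}.
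\end{proof}

By Lemma~\ref{lem:split}, it remains to show that every $\theta\in\Irr(N)$ is split.

\subsection{Factors of order at least three}

Let $Q_0$ be the product of the factors of order at least three. From now on $G_i$ denotes one of these factors. Either $Q=Q_0$, or $Q=\langle z\rangle\times Q_0$ with $z$ of order two. A local $Q$-flow has the form $z^\alpha\phi$. Here $\phi=(\phi_i)$ is a local $Q_0$-flow, and $\alpha$ is the even subgraph on which $z$ occurs (empty if $Q=Q_0$). The \emph{load} of a set of edges is the number of pairs $(e,i)$ with $e$ in the set and $\phi_i(e)\ne1$.

\begin{lemma}\label{lem:loads}
Let $M$ be a connected map as in Lemma~\ref{lem:reflect}, and let $\alpha$ be an even subgraph whose non-test edges form a union of orbits. Prescribe the load of each test edge and of each other orbit. Then the total number of lifts of the flows $z^\alpha\phi$ with these loads is unchanged when a reflection of the test edges is applied to both $\alpha$ and the prescription. The same is true of the contribution of any split orbit $O$ to this number.
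\end{lemma}

\begin{proof}
Every matrix in $\PP$ has the form $(w(x^{-1}y))$ with $w(g)=w(g^{-1})$; identify it with $w$. When we count flows with values in $S$, substituting a network for an edge amounts to giving that edge a weight function. Parallel composition convolves these functions and series composition multiplies them. Up to powers of $|N|$, we obtain every member of $\mathcal N$ in this way.

By Lemma~\ref{lem:reflect} and our hypothesis, $\Phi(M;w)$ is therefore invariant under reflection of the test weights, provided that all weights lie in $\mathcal N$ and are constant on the other orbits. This identity extends to $\PP$.

Let $d(g)$ be the number of $i$ with $g_i\ne1$. By Lemma~\ref{lem:graph}, $\PP$ contains $\lambda^{d(g)}[g\in Q_0]$ for all $\lambda$. If $z$ exists, then the matrix product of $H$ with $2^{d(g)}[g\in Q_0]$ has its unique maximum at $g=z$. Its normalized entrywise powers tend to $[g=z]$, so $\PP$ also contains $\lambda^{d(g)}[g\in zQ_0]$. Use the second weight on $\alpha$ and the first elsewhere, with one variable $\lambda$ for each test edge and each other orbit, and compare coefficients. These weights have the form required by Proposition~\ref{prop:split}, which together with Lemma~\ref{lem:reflect} gives the last statement.
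\end{proof}

\begin{lemma}\label{lem:wheel}
For every $\theta$ we have $Q_\theta\cap Q_0=\prod_iL_i$, and $\beta_\theta(g,h)=1$ for $g\in L_i$, $h\in L_j$ and $i\ne j$.
\end{lemma}

\begin{proof}
Take a wheel with rim $p_1,q_1,p_2,q_2,p_3,q_3$ and spokes $s_j,t_j$, where $j\in\Z_3$. Define two maps by their vertex words; the first has three further loops $n_j$ at the hub:
\begin{align*}
W_1:&\quad p_j^{-1}q_{j-1}s_j,\qquad q_j^{-1}p_jt_j,\qquad \Big(\prod\nolimits_js_jn_jt_jn_j^{-1}\Big)^{-1};\\
W_2:&\quad p_j^{-1}q_{j-1}s_j,\qquad p_jq_j^{-1}t_j,\qquad \Big(\prod\nolimits_js_jt_j\Big)^{-1}.
\end{align*}
After eliminating the spokes, the conditions for a local flow are respectively
\begin{equation}\label{eq:wheel}
\prod_j[p_jq_j^{-1},\,q_jn_jq_j^{-1}]=1\qquad\text{and}\qquad\prod_j[p_j,q_j]=1.
\end{equation}

Apply Lemma~\ref{lem:loads} with test edges $p_j$ and $\alpha=\emptyset$. For $m\ge1$, give the spokes total load $2m$, the $q_j$ total load $1$, and the loops load $0$. We compare the loads $(m,1,0)$ and $(m,0,1)$ on $(p_1,p_2,p_3)$.

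The load of the spokes is the number of changes of value round the rim, summed over all coordinates. Each of the $m$ coordinates that are nontrivial on $p_1$ changes at least twice. So each changes exactly twice, and the other coordinates are trivial. The values in $Q$ on the rim are therefore, in the two cases,
\[
(g,g_i,g_i,1,1,1)\qquad\text{and}\qquad(g,1,1,1,g_i,g_i),
\]
where $g\in Q_0$, $d(g)=m$ and $g_i\ne1$. We count their lifts using~\eqref{eq:wheel} and~\eqref{eq:comm}. For $W_1$ and $W_2$ we obtain
\begin{align*}
\sum_{g,i}\sum_\theta\theta(1)^{-4}\big([g\in Q_\theta]-[g,g_i\in Q_\theta]\big)&=0,\\
\sum_{g,i}\sum_\theta\theta(1)^{-4}\big([g,g_i\in Q_\theta]-\beta_\theta(g,g_i)\big)&=0.
\end{align*}
Every term has nonnegative real part, so every term vanishes. Thus $g\in Q_\theta\cap Q_0$ implies $g_i\in Q_\theta$ and $\beta_\theta(g,g_i)=1$. The lemma follows.
\end{proof}

This proves Theorem~\ref{thm:main} when $Q=Q_0$.

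\subsection{A factor of order two}

Let $Q=\langle z\rangle\times Q_0$. Sets of edges are now added modulo two.

\begin{lemma}\label{lem:cross}
If $z\in Q_\theta$, then $\beta_\theta(z,h)=1$ for every $i$ and every $h\in L_i$.
\end{lemma}

\begin{proof}
We build a map with an automorphism $j\mapsto j+1$, where $j\in\Z_4$. Start with a cycle of test edges $e_j$ from $v_j$ to $v_{j+1}$. On the left of $e_j$ attach a triangular face, with third vertex $w_j$ and edges $y_j=w_jv_j$ and $x_j=w_jv_{j+1}$. Add an edge $c_j$ from $v_{j+2}$ to $w_j$ that leaves the cycle on its right. Also on the right, attach at each $v_j$ two interlaced loops and an edge $s_j$ to a new vertex with rotation $s_0,s_1,s_2,s_3$.

Let $\alpha$ consist of $e_1,e_3$, the $s_j$ and the loops. The reflection $j\mapsto1-j$ takes $\alpha$ to $\alpha'=\alpha+\sum_je_j$. Give load $1$ to each of $e_0$ and $e_1$, and to each of the orbits of $x_j,y_j,c_j$. Give all else load $0$. The reflection preserves this prescription.

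No support has a vertex of degree one. So the three loaded non-test edges meet at one $w_j$ and belong to one coordinate $i$. Considering their other ends, we see that $j=0$, that $\phi_i$ has support $\{e_0,e_1,x_0,y_0,c_0\}$, and that the other coordinates are trivial. Switching at the triangular face turns $\phi$ into a constant value $h\in G_i\setminus\{1\}$ round the cycle $C=x_0e_1c_0$. Each $h$ arises from $|G_i|-2$ flows.

The cycle $C$ crosses $\sum_je_j$ once. So it is non-separating, and exactly one of the intersection numbers $\alpha\cdot C$ and $\alpha'\cdot C$ is odd. Each loop has the same face on both sides, so only orbits on which the central element $z$ acts trivially admit labellings. The labellings are therefore the constant ones, with value $\theta$ fixed by $z$ and $h$.

In Lemma~\ref{lem:lifts}(iii) we may take $u_z^2=u_1$ and $u_{zh}=u_zu_h$, and view an edge carrying $zh$ as two parallel strands. Each crossing of a $z$-strand with $C$ then contributes $\beta_\theta(z,h)=\pm1$. So the two values of $\varepsilon$ are $\beta_\theta(z,h)^{\alpha\cdot C}$ and $\beta_\theta(z,h)^{\alpha'\cdot C}$. Lemma~\ref{lem:loads} gives
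\[
\sum_i(|G_i|-2)\sum_{h\in G_i\setminus\{1\}}\ \sum_{\theta:\ z,h\in Q_\theta}\theta(1)^{\chi(M)}\big(1-\beta_\theta(z,h)\big)=0.
\]
All terms are nonnegative and $|G_i|\ge3$, so the lemma follows.
\end{proof}

By Lemmas~\ref{lem:wheel} and~\ref{lem:cross}, $\theta$ is split if $z\in Q_\theta$ or $Q_\theta\subseteq Q_0$. The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
If $Q_\theta\not\subseteq Q_0$, then $z\in Q_\theta$.
\end{lemma}

\begin{proof}
Call the orbit $O$ of $\theta$ \emph{bad} if $z\notin Q_\theta$ but $zc\in Q_\theta$ for some $c\in Q_0$. Then $Q_0$ is transitive on $O$, so $O=\prod_iG_i/L_i$. The element $z$ acts coordinatewise, by the $G_i$-equivariant involutions $\iota_i:gL_i\mapsto gc_i^{-1}L_i$. Call $i$ \emph{twisted} if $c_i\notin L_i$. In that case $\iota_i$ has no fixed point, and otherwise it is the identity. Suppose that bad orbits exist, and let $m\ge1$ be the least number of twisted coordinates of a bad orbit.

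\emph{The map.} Take vertices $o,o',o''$ and $v_j,w_j$, for $j\in\Z_4$, and directed edges
\[
a_j=ow_j,\quad b_j=w_jo',\quad x_j=w_jv_j,\quad e_j=v_jv_{j+2},\quad y_j=v_{j+2}o',\quad f_j=v_jo''.
\]
Let the facial walks be
\[
F_j=x_je_jy_jb_j^{-1},\qquad R_j=a_{j+1}b_{j+1}y_j^{-1}x_{j+2}^{-1}a_{j+2}^{-1},\qquad\prod_{j=0}^3e_j^{-1}f_jf_{j-1}^{-1}.
\]
Each edge occurs once with each sign, and the corners at each vertex form a single cycle. So this is a map, of genus three, with an automorphism $\rho:j\mapsto j+1$. Its test edges are the $e_j$. Let
\[
\alpha=e_1+e_2+\sum\nolimits_jy_j,\qquad\alpha'=e_0+e_1+\sum\nolimits_jy_j.
\]
These are exchanged by the reflection $j\mapsto2-j$ of the test edges, and $\rho(\alpha')=\alpha$. Give load $1$ to $e_1$ and to each of the orbits of $x_j$ and $y_j$. Give load $2m$ to each of the orbits of $a_j$ and $b_j$, and load $0$ to all else. All orbits $O$ that are not bad are split. So by Lemma~\ref{lem:loads} the bad orbits together contribute equally for $\alpha$ and for $\alpha'$. We show that they contribute more for $\alpha'$.

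\emph{The supports.} Put $P_j=a_j+b_j$, and for $j\in\{1,3\}$ put $E_j=x_j+e_1+y_j$, a path from $w_j$ to $o'$. The support that contains $e_1$ must contain $E_1$ or $E_3$; call its coordinate \emph{special}. Every other nonempty support is a union of at least two paths $P_j$. The special support therefore has equally many edges $a_j$ and $b_j$. It follows that it consists of $E_j$, $P_j$ and at least one further path $P_{j'}$, for some $j\in\{1,3\}$.

Suppose that $z^\alpha\phi$ has an $O$-labelling with $O$ bad, and let $i$ be twisted. Colour $G_i/L_i$ with two colours exchanged by $\iota_i$. The boundary of the faces of one colour agrees with $\alpha$ outside the support of $\phi_i$. So this support contains an even subgraph homologous to $\alpha$ modulo two. The same applies to $\alpha'$.

The boundaries are freely generated by
\[
F_j=x_j+e_j+y_j+b_j,\qquad R_j=P_{j+1}+y_j+x_{j+2}+a_{j+2}.
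\]
The subgraphs homologous to $\alpha$ or $\alpha'$ that avoid $e_0,e_2,e_3,x_0,x_2$ are obtained by adding combinations of $F_1,R_1,R_3$ to
\[
\alpha+F_2+R_0=e_1+y_1+y_3+P_1+P_2,\qquad\alpha'+F_0+R_2=e_1+y_1+y_3+P_0+P_3.
\]
To lie in one of our supports, such a subgraph must meet the edges $e_j,x_j,y_j$ in $\emptyset$, $E_1$ or $E_3$. This requires adding $F_1+R_3$, $R_3$ or $R_1$ respectively, with the following results:
\[
\begin{array}{c|ccc}
&\emptyset&E_1&E_3\\\hline
\alpha&P_0+P_2&E_1+b_1+P_0+P_2&E_3+a_3+P_1\\
\alpha'&P_1+P_3&E_1+a_1+P_3&E_3+b_3+P_0+P_2
\end{array}
\]
In particular every twisted coordinate has nonempty support, and so uses at least two paths $P_j$. Only $2m$ are available. Hence $O$ has exactly $m$ twisted coordinates, each uses exactly two paths, and the other coordinates are trivial.

Let $\Theta_j=E_j\cup P_1\cup P_3$. By the table, for $\alpha$ the special support is $\Theta_3$ and the other nonempty supports are $P_0\cup P_2$. For $\alpha'$ the special support is $\Theta_1$ or $\Theta_3$, and the others are $P_1\cup P_3$.

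The theta graph $\Theta_1$ is a plane submap, since it contains the face $F_1$. So is $\Theta_3$: replacing $e_1$ by $e_3$ preserves the rotations at its branch vertices and gives a theta graph containing $F_3$. Moreover, $\Theta_3$ contains no nonzero boundary, as the only candidate $F_1+R_1+R_3$ uses $P_0$. So $\Theta_3$ does not separate the surface.

\emph{The comparison.} Switching by $z$ moves $\alpha'$ onto $P_1+P_3$. The whole flow is then supported on $\Theta_1$ or $\Theta_3$. By Lemma~\ref{lem:lifts}, $\varepsilon_O(z^{\alpha'}\phi)$ equals the number of $O$-labellings, while $|\varepsilon_O(z^\alpha\phi)|$ is at most the number of $O$-labellings. It therefore suffices to show, for each bad $O$ with $m$ twisted coordinates, that there are more pairs (flow, labelling) for $\alpha'$ than for $\alpha$.

Once the special coordinate $i$ is fixed, these pairs can be counted coordinate by coordinate. Each non-special coordinate gives the same number for $\alpha$ and $\alpha'$, by the automorphism $\rho$. This number is positive: for a twisted coordinate $i'$, send $c_{i'}$ round $P_1+P_3$.

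Now consider coordinate $i$ with support $\Theta_3$. Switch $z$ onto the cycle of $\Theta_3$ given in the table. In both cases this cycle consists of two of the three paths of $\Theta_3$. Since $\Theta_3$ is non-separating, the labelling is constant, with some value $\omega\in G_i/L_i$. Since $\Theta_3$ is plane, a flow with this support is a triple of non-identity elements with product $1$. Two specified members of the triple must carry $\omega$ to $\iota_i\omega$, and the third must fix $\omega$. This gives $[G_i:L_i]\,|L_i|\,(|L_i|-1)$ pairs, for $\alpha$ and for $\alpha'$ alike.

For $\alpha'$ there are further pairs, with support $\Theta_1$. Send $c_i$ round $P_1+P_3$, and switch at $F_1$ by a non-identity element of $G_i$ that leaves the value on $b_1$ different from $1$. Such an element exists because $|G_i|\ge3$. This gives the strict inequality, and the required contradiction.
\end{proof}

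\section{Concluding remarks}\label{sec:concl}

\subsection{Non-orientable maps}

Theorem~\ref{thm:main} concerns orientable maps. Its condition remains necessary for the extension of $\T$ to all maps in~\cite{GLRV}, but we have not shown that it remains sufficient.

\begin{problem}
For which of the sets in Theorem~\ref{thm:main} does the polynomial of~\cite{GLRV} determine $q_S$ on all connected maps?
\end{problem}

\subsection{Signed and complex weights}

The proof of Theorem~\ref{thm:hom} uses nonnegativity to take entrywise powers and logarithms. It does not cover matrices such as Hadamard matrices, whose structure lies entirely in their signs.

\begin{problem}
For which complex symmetric matrices $H$ does the Tutte polynomial determine $\hom(\cdot,H)$ on connected graphs?
\end{problem}

\end{document}
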